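# The H-Theorem for Quantum Transport Equations at Infinite Order in the Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine whether the entropy of the Φ-derivable quantum transport equation increases when the self-energy contains all skeleton diagrams. Kita proved the increase at second order and expected it to persist to infinite order. We answer the question at weak coupling for lattice fermions with any summable two-body potential and a Lorentzian transverse band, a class that includes an infinite-dimensional Hubbard model. We show that (i) the real-time skeleton series converges out of equilibrium; (ii) the complete series obeys the H-theorem for smooth distributions within a bounded factor of a Fermi function, with equality only in equilibrium; and (iii) without this restriction the H-theorem is false. At arbitrarily weak coupling, the entropy production is unbounded below for the complete series and for every truncation of order four or higher.

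## 1. Introduction

The gradient expansion of Dyson's equation on the Keldysh contour gives a transport equation for particles with a finite spectral width [1–3]. This equation carries an entropy density whose continuity equation has a source $\partial s_{\rm coll}/\partial t$ due to collisions. In §4.6 of Ref. [2], Kita proved that the source is nonnegative in the self-consistent second-order approximation. He left the infinite-order case as an open problem and expected the same sign. We find that the answer depends on the distribution function. Our results are as follows.

(i) We prove that the skeleton series converges at weak coupling and construct the self-consistent spectral function (§3). The entropy production at infinite order is thus a well-defined number.

(ii) We prove the H-theorem for the complete series (§4). The distribution may be far from equilibrium, provided that $\ln[(1-\phi)/\phi]$ differs from a linear function of energy by a smooth bounded term. The admissible coupling depends on the bound. The entropy production vanishes only for Fermi functions.

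(iii) We show that no range of couplings works for all distributions (§5). For a Fermi sea with a narrow beam of fast particles, the gain rate into certain empty states is negative. This gives counterexamples at fourth order, at every higher order, and at infinite order.

As in Ref. [2], self-energies are evaluated in the local approximation. Our model differs from the continuum model used there: it has a transverse band, which makes the propagators decay in time and allows us to control every order. We do not treat bosons or strong coupling.

We next review earlier work. The Φ-derivable scheme is due to Luttinger and Ward [4] and Baym [5], and the present form of the transport equation to Botermans and Malfliet [6]. Ivanov, Knoll and Voskresensky [3] proved an H-theorem on the condition that all multiparticle rates be nonnegative, which is automatic for diagrams with two vertices [7]. They noted that the problem was open even for classical triple collisions. Nishiyama and Ohnishi [8] treated the bubble chain of the $1/N$ expansion, which reduces to binary collisions with a positive rate. Das and Biswas [9] allowed collisions of any number of particles but started from positive transition probabilities. Glorioso and Liu [10] obtained the second law from unitarity within a derivative expansion of effective actions. We know of no earlier proof or disproof for the complete skeleton series.

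Several of our tools are borrowed. The representation of a collision integral by an auxiliary steady state is due to Picano, Li and Eckstein [11]. Counting fields and their fluctuation symmetry are reviewed in Ref. [12], and our lower bound is of the type of a thermodynamic uncertainty relation [13]. The convergence proof uses fermionic tree and determinant bounds [14,15], which Aretz and Salmhofer [16] applied to the Keldysh contour. The counterexample uses the half-diagram decomposition of Refs. [17,18], and its negative term is related to the subtraction of real intermediate states [19].

## 2. Model and entropy production

### 2.1 Hamiltonian and collision integral

We set $\hbar=k_{\rm B}=1$ and consider spin-1/2 fermions on $\mathbb Z^d$, $d\ge0$, with the interaction

$$
\hat H_{\rm int}=\frac\lambda2\sum_{rr'\sigma\sigma'}V(r-r')\,\psi^\dagger_\sigma(r)\psi^\dagger_{\sigma'}(r')\psi_{\sigma'}(r')\psi_\sigma(r).
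\tag{2.1}
$$

The potential is real, even, summable and not identically zero. Its Fourier transform is $V_q$.

Copies of this lattice are stacked along infinitely many transverse directions. The one-particle energy is $\xi_p+e$, where $\xi_p$ is smooth, real and periodic, and $e$ has the density $\rho(e)=1/[\pi(1+e^2)]$. In this limit, skeleton diagrams contain only the Green's function averaged over $e$ [20,21]. We take this rule as the definition of the model. The system is closed, and for $d=0$ it is the infinite-dimensional Hubbard model with a Lorentzian band.

We consider spin-symmetric states and suppress the center-of-mass coordinates. Write $k=(p,\varepsilon)$ and $\int_k=\int d^dp\,d\varepsilon/(2\pi)^{d+1}$. Each $e$ has a distribution $\phi_e(k)\in(0,1)$ and a spectral function

$$
A_e(k)=-2\,{\rm Im}\,[\varepsilon-\xi_p-e-\Sigma^{\rm R}(k)]^{-1}.
$$

Their averages are defined by $A=\int de\,\rho A_e$ and $A\phi=\int de\,\rho A_e\phi_e$. We use the real components

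$$
G^<=-iG^{12}=A\phi,\qquad G^>=iG^{21}=A(1-\phi),
$$

and define $\Sigma^\lessgtr$ in the same way. The width is $\Gamma=\Sigma^<+\Sigma^>=-2\,{\rm Im}\,\Sigma^{\rm R}$. When $\Gamma>0$, the average over $e$ gives

$$
G^{\rm R}=\frac1{\varepsilon-\xi_p+i-\Sigma^{\rm R}},\qquad A=-2\,{\rm Im}\,G^{\rm R},\qquad \Sigma=\sum_{n=1}^N\Sigma_n[G].
\tag{2.2}
$$

Here $\Sigma_n$ is the sum of the skeleton diagrams of order $n$, and $N\le\infty$. We will solve Eq. (2.2) for given $\phi$ and then verify $\Gamma>0$.

The entropy production $\partial s_{\rm coll}/\partial t$ of Ref. [2], per site and spin, is

$$
P=\int_k\int de\,\rho\,A_e\bigl[\Sigma^<(1-\phi_e)-\Sigma^>\phi_e\bigr]\ln\frac{1-\phi_e}{\phi_e}.
\tag{2.3}
$$

For $\phi_e=\phi$ it reduces to

$$
\bar P=\int_k\theta\,\mathcal C,\qquad \theta=\ln\frac{1-\phi}{\phi},\qquad \mathcal C=\Sigma^<G^>-\Sigma^>G^<.
\tag{2.4}
$$

### 2.2 Norms and distribution functions

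We need three spaces of functions of $k$.

- $\mathcal W$ consists of Fourier transforms of functions on $\mathbb Z^d\times\mathbb R$ that are integrable apart from a summable term proportional to $\delta(t)$. The norm is the total variation. It is a Banach algebra with unit, and $\sup|a|\le\|a\|_{\mathcal W}$.
- $X$ is the ideal of $\mathcal W$ with norm $\|a\|_X=\|a\|_{\mathcal W}+\int_k|a|$.
- $\mathcal M$ has the norm $\|u\|_{\mathcal M}=\sup_j\|\kappa_ju\|_{\mathcal W}$. Here $\kappa_j(\varepsilon)=\kappa(\varepsilon-j)$, $j\in\mathbb Z$, is a smooth partition of unity with ${\rm supp}\,\kappa\subset[-1,1]$. After rescaling its norm, $\mathcal M$ is a Banach algebra containing $\mathcal W$.

By the Cauchy–Schwarz inequality and Parseval's identity, $\|\kappa_ju\|_{\mathcal W}$ is controlled by the derivatives of $u$ up to order $d+1$ on $|\varepsilon-j|\le1$. Put $G_0^{\rm R}=(\varepsilon-\xi_p+i)^{-1}$, $A_0=2|G_0^{\rm R}|^2$ and $\langle j\rangle=(1+j^2)^{1/2}$. Then $G_0^{\rm R}\in\mathcal W$, and

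$$
\|\kappa_jA_0u\|_X\le C\langle j\rangle^{-2}\|u\|_{\mathcal M}.
\tag{2.5}
$$

Let $\mathcal D_K$ be the set of distributions with

$$
\theta(k)=\beta\varepsilon+y(k),\qquad|\beta|\le K,
\tag{2.6}
$$

where $y$ and its derivatives up to order $d+1$ are bounded by $K$. Write $f_\beta^<=(e^{\beta\varepsilon}+1)^{-1}$ and $f_\beta^>=1-f_\beta^<$. On $\mathcal D_K$, the ratios

$$
\phi/f^<_\beta=(f_\beta^<+f_\beta^>e^y)^{-1},\qquad (1-\phi)/f_\beta^>=e^y\phi/f_\beta^<
$$

and their reciprocals are bounded in $\mathcal M$. We also have $\|\kappa_j(f_\beta^\lessgtr)^{\pm1}\|_{\mathcal W}\le Cf_\beta^\lessgtr(j)^{\pm1}$.

Positive constants $c,C$ may depend on the model, on $K$ and on stated norm bounds. They never depend on $\lambda$, $n$ or $N$.

## 3. Convergence of the self-consistent perturbation expansion

We first bound connected diagrams, then pass to skeleton diagrams, and finally solve Eq. (2.2).

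### 3.1 Connected diagrams

We call a line *crossing* if it joins the two branches of the contour. It is useful to vary the crossing lines independently of the others. Given pairs $g=(g^<,g^>)$ and $h=(h^<,h^>)$ in $X^2$, we use the following lines in the $(r,t)$ representation:

$$
\begin{aligned}
D^{11}&=-ig^>1_{t>0}+ig^<1_{t\le0},&D^{12}&=ih^<,\\
D^{22}&=-ig^>1_{t<0}+ig^<1_{t\ge0},&D^{21}&=-ih^>.
\end{aligned}
\tag{3.1}
$$

The ordinary Feynman rules correspond to $h=g$. Let $W(g;h)$ be the sum of connected vacuum diagrams per site, time and spin. Let $T(g;h)$ be the connected amputated two-leg function, including reducible diagrams.

**Lemma 1.** *If $\|g\|,\|h\|\le R$, the terms of order $n$ in $W$ and in the connected amputated functions with two, four or six legs are bounded by $(C_R|\lambda|)^n$. Kernels are measured by their total variation with one point fixed. The bounds are unchanged if the vertices are confined to a finite space-time box.*

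The proof is in Appendix A. The bounds also apply to the suprema of the Fourier-transformed kernels.

### 3.2 Skeleton diagrams

**Lemma 2.** *For $\|G\|_{X^2}\le R$ and small $|\lambda|$, we have $\|\Sigma_n[G]\|_{\mathcal W}\le(C_R|\lambda|)^n$. There is a pair $\mathcal G\in X^2$ such that $T=T(\mathcal G;\mathcal G)$ and $\Sigma=\sum_{n\ge1}\Sigma_n[G]$ satisfy the contour equations*

$$
G=\mathcal G+\mathcal GT\mathcal G,\qquad T\mathcal G=\Sigma G,\qquad\mathcal GT=G\Sigma .
\tag{3.2}
$$

To prove this, write the first equation in components:

$$
\mathcal G^\lessgtr=G^\lessgtr-(\mathcal G^{\rm R}T^{\rm R}+\mathcal G^{\rm A}T^{\rm A})\mathcal G^\lessgtr-\mathcal G^{\rm R}\mathcal G^{\rm A}T^\lessgtr .
\tag{3.3}
$$

The functions $\mathcal G^{\rm R,A}$ are step functions in time multiplied by $\mathcal G^<+\mathcal G^>$. They are therefore integrable and bounded in $(r,t)$. By Parseval's identity, $\mathcal G^{\rm R}\mathcal G^{\rm A}\in X$.

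Lemma 1 now shows that the terms subtracted in Eq. (3.3) define a holomorphic map on $X^2$ of size $O(\lambda)$ on bounded sets. By Cauchy's estimate, Eq. (3.3) is a contraction. Its fixed point is holomorphic in $(\lambda,G)$, and so is $\Sigma=T(1+\mathcal GT)^{-1}$, with components in $\mathcal W$.

Expanding this $\Sigma$ in $\lambda$ at fixed $G$ removes all self-energy insertions, by the usual identity of formal power series [4]. Each coefficient in that identity is a finite sum of absolutely convergent integrals. The Taylor terms are thus the $\Sigma_n[G]$, and Cauchy's estimate gives the stated bound.

### 3.3 Energy dependence of the rates

**Lemma 3.** *Suppose that $|\beta|\le K$ and $\|\kappa_jG^\lessgtr\|_X\le M\langle j\rangle^{-2}f_\beta^\lessgtr(j)$ for all $j$. Then*

$$
\|\kappa_j\Sigma_n^\lessgtr\|_{\mathcal W}\le(C|\lambda|)^n\langle j\rangle^{-2}f_\beta^\lessgtr(j),\qquad n\ge2.
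\tag{3.4}
$$

We treat $\Sigma_n^<$; the other component is analogous. It is a homogeneous polynomial of degree $m=2n-1$ in $G$. By Lemma 2 and polarization, it comes from a symmetric $m$-linear form of norm at most $e^m(C|\lambda|)^n$. In each argument we insert

$$
G=\sum_j\bigl[(\kappa_jG^<,0)+(0,\kappa_jG^>)\bigr].
$$

The external energy equals the sum of the energies of the crossing $G^<$ lines minus that of the crossing $G^>$ lines. A term with indices $j_1,\dots,j_m$ can therefore contribute to $\kappa_j\Sigma_n^<$ only if

$$
\Bigl|j-\sum_is_ij_i\Bigr|\le m+1,
$$

for some choice of $s_i\in\{0,1\}$ for the lesser arguments and $s_i\in\{0,-1\}$ for the greater ones. There are $4^m$ patterns of types and signs.

The Fermi factor of argument $i$ is at most $\min(1,e^{-\beta s_ij_i})$. The product of these factors is at most $2e^{K(m+1)}f_\beta^<(j)$.

For each pattern, the sum of $\prod_i\langle j_i\rangle^{-2}$ is at most $C^m\langle j\rangle^{-2}$. This is immediate for $|j|\le2(m+1)$. Otherwise, some index with $s_i\ne0$ has $|j_i|\ge|j|/2m$, and it takes at most $2m+3$ values once the others are fixed. Multiplying the bounds proves Eq. (3.4).

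### 3.4 Spectral function

Let $\phi$ be real with $\|\phi\|_{\mathcal M}\le M$, and put $A=A_0a$. Equation (2.2) becomes

$$
a=\frac{1+\Gamma/2}{(1-G_0^{\rm R}\Sigma^{\rm R})(1-G_0^{\rm A}\Sigma^{\rm A})},
\tag{3.5}
$$

with $\Sigma$ evaluated on $G^<=A_0a\phi$ and $G^>=A_0a(1-\phi)$. By Eq. (2.5) and Lemma 2, the right-hand side is holomorphic on $\|a-1\|_{\mathcal W}<1$ and equals $1+O(\lambda)$ there. For small $|\lambda|$ it is a contraction on the ball of radius $1/2$, uniformly in $N$, and it preserves reality.

We always use the unique solution in this ball. It satisfies $a=1+O(\lambda)$ and depends continuously on $\phi\in\mathcal M$. The function $G^{\rm R}$ is retarded, since it is a Neumann series in retarded functions.

To establish $\Gamma>0$ below, we will use the second-order rate

$$
\Sigma_2^\lessgtr(k)=\lambda^2\int_{k_2}\int_{k_3}v^2\,G^\gtrless(k_2)G^\lessgtr(k_3)G^\lessgtr(k_4),\qquad k_4=k+k_2-k_3,
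\tag{3.6}
$$

where

$$
v^2=V_{p-p_3}^2+V_{p-p_4}^2-V_{p-p_3}V_{p-p_4}\ge\tfrac12V_{p-p_3}^2 .
$$

## 4. H-theorem and thermodynamic equilibrium

In this section we prove the following statement for the complete series.

**Theorem 1.** *For every $K$ there are $\lambda_K,c_K>0$ with the following property. Let $N=\infty$, $0<|\lambda|<\lambda_K$ and $\phi\in\mathcal D_K$. Then $\Sigma^\lessgtr>0$, and every family $\phi_e$ with average $\phi$ satisfies*

$$
P\ge\frac{c_K}{\lambda^2}\int_k\frac{\mathcal C^2}{A\phi(1-\phi)}\ge0 .
\tag{4.1}
$$

*Moreover, $P=0$ if and only if $\phi_e(k)=(e^{\beta\varepsilon+\alpha}+1)^{-1}$ almost everywhere, with constant $\alpha$.*

The argument does not use the sign of individual diagrams. It uses the unitarity of an auxiliary problem with the same Green's function.

### 4.1 Auxiliary steady state

For $\phi\in\mathcal D_K$, the solution of §3.4 satisfies the hypothesis of Lemma 3. Restricting $\varepsilon_2,\varepsilon_3$ to $[-1,1]$ in Eq. (3.6) gives $\Sigma_2^\lessgtr\ge c\lambda^2\langle\varepsilon\rangle^{-2}f_\beta^\lessgtr$. By Eq. (3.4), the higher orders are smaller by a factor $O(\lambda)$. Hence $\Sigma^\lessgtr>0$.

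The functions $(1-z)\ln[(1-z)/z]$ and $z\ln[z/(1-z)]$ are strictly convex. Jensen's inequality for the $e$ integral in Eq. (2.3) therefore gives $P\ge\bar P$, with equality only for $\phi_e=\phi$. It remains to bound $\bar P$.

Take $\mathcal G$ from Lemma 2. Equations (2.2) and (3.2) imply $\mathcal G^{\rm R}=G_0^{\rm R}$. We can thus write $\mathcal G^<=A_0f$ and $\mathcal G^>=A_0(1-f)$ for some function $f(k)$. The other components of Dyson's equation read

$$
G^<=|G^{\rm R}|^2(2f+\Sigma^<),\qquad G^>=|G^{\rm R}|^2\bigl[2(1-f)+\Sigma^>\bigr].
$$

They give

$$
\frac f\phi=1+\frac12\Bigl(\Gamma-\frac{\Sigma^<}\phi\Bigr),\qquad
\frac{1-f}{1-\phi}=1+\frac12\Bigl(\Gamma-\frac{\Sigma^>}{1-\phi}\Bigr),\qquad
\mathcal C=2A(\phi-f).
\tag{4.2}
$$

By Lemma 3, both ratios equal $1+O(\lambda^2)$ in $\mathcal M$. In particular $0<f<1$, so $\mathcal G$ describes a physical free state. Define

$$
\theta_0=\ln\frac{1-f}f,\qquad x=\theta_0-\theta,\qquad Q=\int_kA\phi(1-\phi)x^2 .
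$$

Then $\|x\|_{\mathcal M}\le C\lambda^2$. By the mean value theorem, $\phi-f$ equals $\phi(1-\phi)x$ up to a factor in $[1/2,2]$. Consequently,

$$
\int_kx\,\mathcal C\ge Q,\qquad\int_k\frac{\mathcal C^2}{A\phi(1-\phi)}\le16Q .
\tag{4.3}
$$

### 4.2 Generating function

For a counting field $\chi(k)$, define

$$
w(\chi)=W(\mathcal G;e^\chi\mathcal G^<,e^{-\chi}\mathcal G^>).
$$

We establish five properties. The fields $\chi$ used below lie in a ball of $\mathcal M$ that depends only on $K$, so Lemma 1 applies uniformly.

**(a) Conservation laws.** Multiplying $h^<$ by $e^{u\varepsilon+u'}$ and $h^>$ by its inverse leaves $W$ unchanged. It multiplies $T^<$ by the same factor and $T^>$ by the inverse.

For imaginary $u,u'$, this follows by shifting the times and phases on branch 1. It extends analytically when $h$ has compact support in $\varepsilon$. By truncation and Eq. (2.5), it then holds whenever $h$ and its transform both lie in $A_0\mathcal M$.

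Apply the same argument to closed skeleton diagrams, with $G$ truncated in energy, and differentiate at $u=u'=0$. Lemma 3 allows us to remove the truncation and sum over $n$ by dominated convergence. We obtain

$$
\int_k\mathcal C=\int_k\varepsilon\,\mathcal C=0,\qquad\bar P=\int_ky\,\mathcal C .
\tag{4.4}
$$

**(b) Fluctuation symmetry.** In a vacuum diagram, reverse all arrows and reflect all space-time coordinates, keeping the branch labels. The vertices and the arguments of the lines are unchanged, but the two types of crossing line are exchanged. These types occur equally often, so

$$
W(g;h^<,h^>)=W(g;h^>,h^<).
$$

Since $\mathcal G^>=e^{\theta_0}\mathcal G^<$, this symmetry and (a) yield

$$
w(\theta_0-\beta\varepsilon-\chi)=w(\chi).
\tag{4.5}
$$

**(c) First derivative.** Opening a crossing line gives $\delta W=\int_k(T^>\delta h^<+T^<\delta h^>)$. The lesser component of $T\mathcal G-\mathcal GT=\Sigma G-G\Sigma$ gives $T^<\mathcal G^>-T^>\mathcal G^<=\mathcal C$. Therefore

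$$
Dw(0)[\chi]=-\int_k\chi\,\mathcal C .
\tag{4.6}
$$

**(d) Convexity.** Let $c_\sigma(k)$ be canonical fermion operators in the quasi-free state with occupation $f(k)$. The fields

$$
\psi_\sigma(r,t)=\int_kA_0^{1/2}e^{i(p\cdot r-\varepsilon t)}c_\sigma(k)
$$

are bounded, and their contour-ordered contractions are $\mathcal G$. Let $S$ be the unitary S-matrix of Eq. (2.1), with the vertices confined to a box of space-time volume $\mathcal V$.

For real $\chi$, let $\alpha_z$ multiply $c(k)$ by $e^{z\chi(k)}$ and $c^\dagger(k)$ by $e^{-z\chi(k)}$. The function

$$
Z(z)=\langle S^\dagger\alpha_z(S)\rangle
$$

is entire, because the Dyson series converges in norm. For imaginary $z$, $\alpha_z$ is an automorphism that preserves the state. In the cyclic representation of the state, with vector $\Omega$, it is implemented by $e^{z\hat N_\chi}$, where $\hat N_\chi$ is self-adjoint and $\hat N_\chi\Omega=0$.

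Thus $Z$ is the moment generating function of $\hat N_\chi$ in the normalized vector $S\Omega$. It follows that $Z(0)=1$ and that $\ln Z$ is convex on the real axis.

In the Wick expansion, $\alpha_z$ changes only the crossing lines. By Lemma 1 and dominated convergence, $(2\mathcal V)^{-1}\ln Z(z)\to w(z\chi)$ uniformly for $|z|\le2$ as the box grows. Hence $w(0)=0$, the function $s\mapsto w(s\chi)$ is convex on $[0,1]$, and

$$
w(\chi)\ge-\int_k\chi\,\mathcal C .
\tag{4.7}
$$

**(e) Second derivative.** For real $\chi$ with $\|\chi\|_{\mathcal M}\le1$, there is a constant $B$ such that

$$
|D^2w(\chi)[x,x]|\le B\lambda^2Q .
\tag{4.8}
$$

To see this, put $h=(e^\chi\mathcal G^<,e^{-\chi}\mathcal G^>)$ and $\delta h=(xh^<,-xh^>)$. Then

$$
D^2w(\chi)[x,x]=\int_kx^2(T^>h^<+T^<h^>)+D_h^2W[\delta h,\delta h].
\tag{4.9}
$$

Each $h^\lessgtr$ is $A_0f_\beta^\lessgtr$ times a bounded element of $\mathcal M$. The transforms of $h$ in (a) with $u=0,\beta/2,\beta$ are therefore all bounded in $X^2$.

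An off-diagonal component of $T$ contains at least two vertices. Lemma 1 with $u=0$ and $u=\beta$ thus gives

$$
|T^<|\le C\lambda^2\min(1,e^{-\beta\varepsilon}),\qquad|T^>|\le C\lambda^2\min(1,e^{\beta\varepsilon}).
$$

The first term of Eq. (4.9) is then at most $C\lambda^2Q$ in modulus.

In the second term we take $u=\beta/2$. Both components of the transformed $\delta h$ are bounded by $C\ell$, where $\ell=A_0(f_\beta^<f_\beta^>)^{1/2}|x|$. Opening two crossing lines leaves either a connected four-leg diagram with vertices on both branches, or two two-leg diagrams at the same $k$. Lemma 1 bounds these contributions by

$$
C\lambda^2\Bigl[\Bigl(\int_k\ell\Bigr)^2+\int_k\ell^2\Bigr].
$$

Since $\int_kA_0=1$ and $A_0\le2$, this is at most $C\lambda^2Q$. Equation (4.8) follows.

### 4.3 Sign of the entropy production

Choose $\nu=\nu_0/\lambda^2$, with $\nu_0>0$ so small that $\|\nu x\|_{\mathcal M}\le1$ and $\nu_0B\le1$. For small $|\lambda|$ we have $\nu\ge1$. Apply Eq. (4.7) to

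$$
\chi=y+(1-\nu)x=\theta_0-\beta\varepsilon-\nu x .
$$

Equations (4.4) and (4.5) give

$$
\bar P\ge(\nu-1)\int_kx\,\mathcal C-w(\nu x).
$$

Taylor's formula with Eqs. (4.6) and (4.8) gives

$$
w(\nu x)\le-\nu\int_kx\,\mathcal C+\tfrac12\nu^2B\lambda^2Q .
$$

Combining these inequalities with Eq. (4.3), we obtain

$$
\bar P\ge\Bigl(2\nu-1-\frac\nu2\Bigr)Q\ge\frac\nu2Q\ge\frac{\nu_0}{32\lambda^2}\int_k\frac{\mathcal C^2}{A\phi(1-\phi)} .
$$

This proves Eq. (4.1).

### 4.4 Vanishing entropy production

If $\phi_e$ is a Fermi function, $y$ is constant and Eq. (4.4) gives $P=0$. Equation (4.1) then shows that the complete collision integral vanishes.

Conversely, suppose $P=0$. Then $\phi_e=\phi$, $\mathcal C=0$ and $x=0$. The convex function $s\mapsto w(sy)$ has zero value and slope at $s=0$. It also vanishes at $s=1$, by Eq. (4.5), and hence on all of $[0,1]$. The variance of $\hat N_y$ in $S\Omega$, which is $(\ln Z)''(0)$, is therefore $o(\mathcal V)$.

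Subtracting a constant from $y$ does not change $\alpha_z(S)$. We may thus assume $\sup|y|\le{\rm osc}\,y$, where ${\rm osc}\,y=\sup y-\inf y$.

Choose smooth, real, compactly supported functions $\omega_1,\dots,\omega_4$ of $k$. Require $\omega_1,\omega_3$ to have disjoint supports, and likewise $\omega_2,\omega_4$. Let $O$ be the integral over the box of $\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow$, with the Fourier modes of the four fields multiplied by $\omega_1,\omega_2,\omega_4,\omega_3$, respectively.

Wick's theorem gives $\langle O\rangle=0$ and $\langle O^\dagger O\rangle\le C\mathcal V$. By the Cauchy–Schwarz inequality,

$$
\frac d{dz}\langle O^\dagger S^\dagger\alpha_z(S)\rangle\Big|_{z=0}
=\bigl\langle SO\Omega,(\hat N_y-\langle\hat N_y\rangle)S\Omega\bigr\rangle=o(\mathcal V),
\tag{4.10}
$$

where $\langle\hat N_y\rangle$ is the mean in $S\Omega$.

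The disjoint supports exclude self-contractions of $O$ and two-leg pieces attached to it at both ends. Dividing the left-hand side by $\mathcal V$ and taking the limit therefore gives

$$
\int\delta(k_1+k_2-k_3-k_4)\,Y(k_1,\dots,k_4)\prod_{l=1}^4\omega_l(k_l)\mathcal G^\lessgtr(k_l)=0,
$$

where each factor $\mathcal G^\lessgtr$ is the positive component appropriate to its leg. The continuous function $Y$ is the $z$ derivative of the connected four-leg function, summed over branches, with a factor $e^{\pm zy(k_l)}$ for each leg on branch 1. Since the $\omega_l$ are arbitrary, $Y=0$ whenever $k_1\ne k_3$.

Up to a phase, the first-order part of $Y$ is

$$
\lambda V_{p_1-p_3}\bigl[y(k_1)+y(k_2)-y(k_3)-y(k_4)\bigr].
$$

In higher orders, the derivative either supplies a factor $y(k_l)$ or opens a crossing line. The latter gives a six-leg function closed by $y\mathcal G^\lessgtr$, or a two-leg and a four-leg function joined by that line. Lemma 1 bounds all these terms by $C\lambda^2\sup|y|$. For all $k,k'$ and every energy-momentum transfer $q$, we conclude that

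$$
|V_q|\,\bigl|y(k+q)-y(k)-y(k'+q)+y(k')\bigr|\le C|\lambda|\,{\rm osc}\,y .
$$

Average over $k'=k+q,\dots,k+Lq$ and let $L\to\infty$. The last two terms telescope, leaving

$$
|V_q|\,|y(k+q)-y(k)|\le C|\lambda|\,{\rm osc}\,y .
$$

There is an open set of momenta on which $|V_q|\ge c$. Every momentum on the torus is a sum of a fixed number of its elements, and the energy transfer is unrestricted. Hence ${\rm osc}\,y\le C|\lambda|\,{\rm osc}\,y$. For small $|\lambda|$, $y$ is constant, which completes the proof of Theorem 1.

## 5. Violation of the H-theorem

We now show that $\lambda_K$ cannot be chosen independently of $K$.

**Theorem 2.** *For every $\eta_0\in(0,1)$ there are $\beta,\lambda_*>0$ with the following property. Let $0<|\lambda|<\lambda_*$ and $N\in\{4,5,\dots,\infty\}$. There are smooth distributions $\phi_e=\phi$ with*

$$
0<\phi<1,\qquad\sup|\phi-f_\beta^<|<\eta_0,
$$

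*for which the series converges, Eq. (2.2) holds, $A_e>0$, and $P$ is arbitrarily negative. Each of them belongs to $\mathcal D_K$ for some $K$.*

### 5.1 Fermi sea with a beam

Take $\beta$ large. Choose a smooth function $F(\varepsilon)\in[0,1]$ that equals $1$ for $\varepsilon\le-0.01$, equals $0$ for $\varepsilon\ge0.01$, agrees with $f_\beta^<$ near $0$, and satisfies $\sup|F-f_\beta^<|<\eta_0/3$.

Add a nonzero smooth function $0\le b\le\eta_0/3$, supported within a distance $\delta\le0.01$ of $k_0=(0,1)$:

$$
\phi_0=F+b,\qquad n_b=\int_kA_0b .
$$

Choose a momentum $q_*$ with $V_{q_*}\ne0$. We examine $\Sigma^<$ near the empty state $k_*=(2q_*,5/2)$.

Consider the external vertex on one branch, together with all vertices connected to it within that branch. This part is attached to $l$ crossing $G^<$ lines, with energy-momenta $a_i$, and to $l-1$ crossing $G^>$ lines, with energy-momenta $c_j$. Conservation requires $k=\sum a_i-\sum c_j$.

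The supports of $G^\lessgtr$ imply $\varepsilon\le2.03$ for $l\le2$. For $l=3$ they imply $\varepsilon\le2.05$ unless all three $a_i$ lie in the beam. Thus $l\ge3$ near $k_*$, which requires at least two vertices on each branch. In particular, $\Sigma_2^<$ and $\Sigma_3^<$ vanish exactly there.

At fourth order, each branch must contain two vertices joined by exactly one line. All three $a_i$ then belong to the beam.

### 5.2 Negative gain rate

We first evaluate the fourth order with $A=A_0$. A tree $\gamma$ on one branch is specified by the three crossing lines at its internal vertex. There are six trees of type $(a_i,a_j,c_l)$ and three of type $(a_i,c_1,c_2)$. The amplitude $M_\gamma$ is the product of two antisymmetrized potentials, the joining line $G^{11}$, and the fermionic sign.

By Wick's theorem, joining all trees on branch 1 to all trees on branch 2 gives $|\sum_\gamma M_\gamma|^2$. Such a diagram is a skeleton unless the same tree occurs on both sides. In that case the two internal vertices share three lines and form a self-energy insertion. Removing these terms gives

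$$
\begin{aligned}
\lambda^{-4}\Sigma_4^<(k)={}&\frac1{3!\,2!}\sum_{\rm spins}\int_{a_1,a_2,a_3,c_1}\prod_{i=1}^3G^<(a_i)\prod_{l=1}^2G^>(c_l)\\
&\times\Bigl\{\Bigl|\sum_\gamma M_\gamma\Bigr|^2-\sum_\gamma|M_\gamma|^2\Bigr\},
\end{aligned}
\tag{5.1}
$$

where $c_2=a_1+a_2+a_3-k-c_1$.

At $k=k_*$, the energies of $c_1$ and $c_2$ lie in $[-0.01,0.54]$. The joining line has energy in $[1.44,2.03]$ for the first type of tree, where $\phi_0=0$ and $G^{11}=G_0^{\rm R}$. For the second type its energy is in $[-0.54,-0.46]$, where $\phi_0=1$ and $G^{11}=G_0^{\rm A}$. On the compact integration region, the amplitudes are therefore continuous functions that do not depend on $b$.

The total amplitude $\sum_\gamma M_\gamma$ is antisymmetric in the three incoming particles. Two of them have the same spin, so it vanishes at $a_1=a_2=a_3=k_0$. The individual amplitudes need not vanish. As the beam narrows,

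$$
\frac{\Sigma_4^<(k_*)}{\lambda^4n_b^3}\longrightarrow-\frac1{12}\sum_{\rm spins}\int_{c_1}G^>(c_1)G^>(c_2)\sum_\gamma|M_\gamma|^2\Big|_{a_i=k_0}.
\tag{5.2}
$$

The limit is strictly negative. Indeed, at $c_1=c_2=(-q_*,1/4)$, a tree of the first type with opposite spins at each vertex has $|M_\gamma|=V_{q_*}^2|G_0^{\rm R}|>0$. For example, with $d=0$ and $V=1$, the right-hand side is

$$
-\int\frac{dc}{2\pi}\,G^>(c)\,G^>(\tfrac12-c)\Bigl[2|G_0^{\rm R}(2-c)|^2+|G_0^{\rm R}(-\tfrac12)|^2\Bigr].
$$

Fix a beam narrow enough that Eq. (5.1) is negative at $k_*$. By continuity it is negative on a small closed ball $\mathcal B$ around $k_*$.

We now restore self-consistency. The solution $A=A_0[1+O(\lambda)]$ leaves the supports unchanged, so orders two and three still vanish on $\mathcal B$. By Lemma 2, the change in the fourth order and the sum of all higher orders are $O(\lambda^5)$. For small $|\lambda|$ and every $4\le N\le\infty$,

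$$
\Sigma^<\le-c\lambda^4\quad\text{on }\mathcal B .
\tag{5.3}
$$

Since $\phi_0=0$ on $\mathcal B$, the collision integral removes particles from empty states.

### 5.3 Negative entropy production

Let $0\le u(k)\le1$ be smooth, supported in $\mathcal B$, and equal to $1$ on a smaller ball. For $0<\eta<\eta_0/3$ and $0<\zeta\le1$, put

$$
\phi=(1-\eta)\phi_0+\eta f_\beta^<\bigl[1-(1-\zeta)u\bigr].
\tag{5.4}
$$

Then $0<\phi<1$ and $\sup|\phi-f_\beta^<|<\eta_0$. At large positive energies $\phi=\eta f_\beta^<$, and at large negative energies $1-\phi=\eta f_\beta^>$. Hence $\phi\in\mathcal D_K$ for some $K$ depending on $\eta$ and $\zeta$.

We have $\|\phi-\phi_0\|_{\mathcal M}\le C\eta$ uniformly in $\zeta$. Section 3.4 therefore applies with a coupling threshold independent of $\eta$ and $\zeta$. For fixed $\lambda$, choose $\eta$ so small that Eq. (5.3) persists for all $\zeta$, with a smaller $c$.

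The width remains positive. On a fixed energy interval around zero, $\phi\in[1/4,3/4]$. Restricting $\varepsilon_2,\varepsilon_3$ to this interval and adding the two components of Eq. (3.6) gives

$$
\Sigma_2^<+\Sigma_2^>\ge c\lambda^2\langle\varepsilon\rangle^{-2}.
$$

Lemma 3, used with its parameter $\beta$ set to zero, bounds the higher orders by $C|\lambda|^3\langle\varepsilon\rangle^{-2}$. Thus $\Gamma>0$ and $A_e>0$.

On $\mathcal B$ we now have $\mathcal C=A(\Sigma^<-\Gamma\phi)\le-c\lambda^4$ and $\theta>0$. On the smaller ball, $\theta\ge\ln(1/\zeta)$. Outside $\mathcal B$, $\theta$ is independent of $\zeta$ and bounded by $C_\eta\langle\varepsilon\rangle$, while $|\mathcal C|\le C\langle\varepsilon\rangle^{-4}$. It follows that

$$
P\le C_\eta-c\lambda^4\ln(1/\zeta).
\tag{5.5}
$$

Letting $\zeta\to0$ proves Theorem 2.

## 6. Summary and future problems

We have determined the sign of the entropy production for a convergent, complete skeleton series. For each class $\mathcal D_K$, the H-theorem holds at sufficiently weak coupling, and Fermi functions are the only states without entropy production. For unrestricted distributions it fails at every sufficiently small nonzero coupling, from fourth order on. Kita's second-order theorem, which needs no such restriction, therefore has no general extension to infinite order.

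Equation (4.2) explains the difference between the two cases. In §4, the rates $\Sigma^</\phi$ and $\Sigma^>/(1-\phi)$ are small compared with the bandwidth, and the auxiliary occupation $f$ lies in $(0,1)$. In §5, binary collisions feed states that are empty, and $f$ is negative there. The example thus does not conflict with positivity in physical steady states [18]. It exposes a limitation of the local transport equation and does not imply a violation of the second law by the exact dynamics.

Several problems remain. We have bounded the instantaneous entropy production but have not shown that solutions stay in a fixed class $\mathcal D_K$. Our estimates do not cover a clean finite-dimensional system, whose spectral width vanishes with the coupling. Bosons, strong coupling and the memory corrections of Ref. [3] also require further arguments.

## Appendix A. Bound on connected diagrams

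We use two known results to prove Lemma 1.

The first is the fermionic tree formula [14]. A connected expectation of $n$ even monomials is a signed sum over trees on these monomials and over the fields joined by the tree lines. Each term is the product of its $n-1$ tree propagators and an average, with respect to a probability measure, of $\det[t_{ab}D_{ab}]$. The determinant contains the remaining fields, and the $t_{ab}$ are scalar products of unit vectors.

The second is Theorem 1.3 of Ref. [15]. Suppose that $D$ is a finite sum of Gram matrices with Gram constants $\gamma_l$. Each summand may be multiplied by the indicator of a strict or non-strict ordering of its two arguments in a totally ordered set. Then every such determinant of size $m$ has modulus at most $(\sum_l\gamma_l)^{2m}$.

Take $R\ge1$. For $a\in X$, the factorization $a=|a|^{1/2}(a/|a|^{1/2})$ in the Fourier integral gives a Gram representation with constant $(\int_k|a|)^{1/2}$. Spin and branch labels can be included in the Gram vectors without increasing their norms. Equation (3.1) is a sum of six such matrices, four of them time ordered. A determinant of size $m$ is therefore bounded by $(36R)^m$.

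At order $n$, the remaining factors are as follows.

- The determinant has size at most $n+1$.
- There are $n^{n-2}$ trees, and division by $n!$ leaves at most $e^n$.
- Each tree line has at most 16 choices of fields, and its space-time integral is at most $CR$.
- Each vertex contributes at most $C|\lambda|\sum_r|V(r)|$, including its branch and spin sums.
- Up to six external legs can be chosen in at most $(4n)^6$ ways.

Integrating from the leaves of the tree toward one fixed point gives the bound $(C_R|\lambda|)^n$. Confining the vertices to a box only reduces these absolute integrals. This proves Lemma 1.
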